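# Energy cost for flocking on lattices of any size: the exact dissipation cusp and the limits of its maximality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the energy dissipated by spin alignment in the active Ising model (AIM) on periodic lattices of any size and dimension. Earlier analytical results covered two and three sites, to first order in the ratio of flipping to hopping rates. We prove that, for any particle number, the dimensionless alignment dissipation on $V$ sites cannot exceed $V-1$ up to the mean-field critical coupling. At high density we obtain the steady-state dissipation in closed form on both sides of the flocking transition, for every bias and rate ratio. It attains the bound exactly at the transition, in a cusp whose slopes and finite-size rounding we determine. Finally, we prove that the cusp need not be the global maximum. In a strongly biased three-site ring with strong alignment, homogeneous flocks are exponentially improbable and the dissipation grows in proportion to the particle number.

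---

Self-propelled particles that align with their neighbors can move coherently over long distances [1]. This order is sustained far from equilibrium, and its cost has been examined in particle models [2] and in field theories [3]. The AIM [4] is a convenient setting for the question, because the entropy production of each microscopic transition is explicit.

Yu and Tu [5] found in simulations that the alignment part of this entropy production peaks in a cusp at the flocking transition. They explained the cusp by solving rings of two and three sites, to first order in the ratio $\omega/D$ of flipping to hopping rates. To our knowledge, this is still the only analytical treatment of the alignment dissipation in the original model. Later work has been numerical [6], or has modified the hopping rates to obey local detailed balance [7,8], which changes the dissipation qualitatively. We keep the model and the definition of dissipation used in Ref. [5].

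Here we remove the restrictions on both the lattice and $\omega/D$. Our main result is the closed formula (6), which we prove for the stationary state of the master equation without assuming that this state is homogeneous. Such a proof is needed, because we also find parameters for which the homogeneous flock gives the wrong answer.

**Dissipation in the active Ising model.** Consider $N$ particles on a $d$-dimensional periodic lattice with $V$ sites and all sides at least 2. The mean density is $\bar\rho=N/V$. Site $x$ holds $n_x^\pm$ spins $\pm1$, and we set

$$\rho_x=n_x^++n_x^-,\qquad m_x=n_x^+-n_x^-,\qquad u_x=m_x/\rho_x,$$

with $u_x=0$ on empty sites. A spin $s$ flips at rate $\omega e^{-Esu_x}$, where $E>0$ is the coupling called $E_0$ in Ref. [5]. It hops forward and backward along the first axis at rates $D(1\pm s\epsilon)$, with $0\le\epsilon<1$, and in every other direction at rate $D$. Brackets denote averages in the unique steady state.

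Each flip dissipates $2E(1-sm_x)/\rho_x$. Let $\dot W_a$ be the mean rate of this dissipation and $\dot w_a=\dot W_a/(2\omega E)$. Define

$$g(u)=\sinh Eu-u\cosh Eu,\qquad h(u)=\cosh Eu-u\sinh Eu .$$

Flips occur on site $x$ at total rate $\omega\rho_xh(u_x)$ and give $m_x$ the drift $2\omega\rho_xg(u_x)$. If $\theta_x$ is 1 on occupied sites and 0 otherwise, then

$$\dot w_a=\sum_x\big\langle \theta_xh(u_x)+\rho_xu_xg(u_x)\big\rangle. \tag{1}$$

Hopping conserves the mean spin $\bar u=\sum_xm_x/N$. Stationarity of $\langle\bar u^2\rangle$ therefore gives

$$\Big\langle\bar u\sum_x\rho_xg(u_x)\Big\rangle=-\langle\bar h\rangle,\qquad \bar h=\frac1N\sum_x\rho_xh(u_x). \tag{2}$$

Combining (1) and (2) with $\sum_x\rho_x(u_x-\bar u)=0$ yields the exact identity

$$\dot w_a=\sum_x\Big\langle\Big(\theta_x-\frac{\rho_x}{N}\Big)h(u_x)\Big\rangle+\sum_x\Big\langle\rho_x(u_x-\bar u)\,[g(u_x)-g(\bar u)]\Big\rangle. \tag{3}$$

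For $E\le1$ we have $h\le1$, and $g'=(E-1)\cosh Eu-Eu\sinh Eu\le0$. The second sum is then nonpositive. The weights in the first sum are nonnegative and add up to at most $V-1$. Hence

$$\dot w_a\le V-1\qquad(E\le1) \tag{4}$$

for every $N$, $\epsilon$ and $\omega/D$.

**The cusp on an arbitrary lattice.** Let $u_*$ be the largest solution of $u=\tanh Eu$, which is nonzero exactly when $E>1$. Set

$$q=1-u_*^2,\qquad \gamma=-2\omega g'(u_*)=\frac{2\omega(1-Eq)}{\sqrt q}.$$

For each nonzero wave vector $k$ of the lattice, let $\lambda_k=2D\sum_j(1-\cos k_j)$ and $b_k=2D\epsilon\sin k_1$, and define

$$\Lambda_k=\lambda_k+\frac{\lambda_k\kappa_k}{\lambda_k+\kappa_k},\qquad \kappa_k=\frac{q\,b_k^2\,(2\lambda_k+\gamma)}{(2\lambda_k+\gamma)^2+4u_*^2b_k^2}. \tag{5}$$

*For every lattice and every $\omega/D$ there is an $E_*>1$ such that, for all $\epsilon$ and all $E<E_*$, the order parameter $|\bar u|$ converges in probability to $u_*$ as $N\to\infty$, and*

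$$\boxed{\ \lim_{N\to\infty}\dot w_a=E\,q^{3/2}\sum_{k\ne0}\frac{\Lambda_k}{\gamma+\Lambda_k}\ } \tag{6}$$

*The range $E<E_*$ includes every $E$ with $2\omega(2E+3)e^E<\lambda_{\min}=\min_{k\neq0}\lambda_k$. In particular, $E_*\to\infty$ as $\omega/D\to0$.*

The proof is in Appendices A and B. Each nonuniform mode contributes in proportion to the share of its relaxation that is due to transport ($\Lambda_k$) rather than flipping ($\gamma$).

Equation (6) contains the expansions of Ref. [5]. For two sites it equals $Eq^{3/2}/(1+\gamma/4D)$. For three sites, $\lambda_k=3D$ and $b_k^2=3D^2\epsilon^2$, and its first order in $\omega/D$ is

$$2Eq^{3/2}\Big[1-\frac{\gamma}{D}\,\frac{6+\epsilon^2(2-q)}{6(3+\epsilon^2)}\Big].$$

Both agree with Ref. [5], where $q=4z^\star(1-z^\star)$.

For $E\ne1$ we have $Eq<1$ and $\gamma>0$, while $\gamma=0$ at $E=1$. Thus (6) has a strict maximum at the transition. Its height is $V-1$, independent of bias, rates and geometry, so the bound (4) is sharp. Since $u_*^2\simeq3(E-1)$ just above the transition, the one-sided slopes of (6) are

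$$\partial_E\dot w_a\big|_{1^-}=V-1+S,\qquad \partial_E\dot w_a\big|_{1^+}=-\tfrac72(V-1)-2S, \tag{7}$$

where $S=2\omega\sum_{k\ne0}\Lambda_k^{-1}$ is evaluated at $E=1$.

At finite $N$ the cusp is rounded over a window of width $N^{-1/2}$. *For $E=1+t/\sqrt N$ with $t$ fixed,*

$$\dot w_a=V-1+\frac{(V-1+S)\,[t-\sigma(t)]-\frac12(V-1)\,\sigma(t)}{\sqrt N}+o(N^{-1/2}). \tag{8}$$

Here $\sigma(t)$ is the second moment of the density proportional to $e^{ty^2/2-y^4/12}$, the quartic law familiar from the Curie–Weiss model [9]. The limits $t\to\mp\infty$ reproduce the two slopes in (7).

**Large lattices sharpen the cusp.** Equation (5) gives $\lambda_k\le\Lambda_k\le2\lambda_k$. On a cubic lattice of side $L$, the quantity $S/V$ is therefore of order $L$ for $d=1$, of order $\ln L$ for $d=2$, and bounded for $d\ge3$. In one and two dimensions the slopes per site diverge with $L$, and the ratio of their magnitudes tends to 2. The fast-hopping value found in Ref. [5] is $7/2$.

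For unbiased motion in the disordered phase, the thermodynamic limit can also be taken first. *For $\epsilon=0$, $E<1$ and $\bar\rho\ge1$,*

$$\Big|\frac{\dot w_a}{V}-\frac EV\sum_{k}\frac{\lambda_k}{\lambda_k+2\omega(1-E)}\Big|\le\frac{C}{\sqrt{\bar\rho}}, \tag{9}$$

*where $C$ does not depend on the lattice size* (Appendix C). Let $V\to\infty$ and then $\bar\rho\to\infty$. As $E\uparrow1$, the dissipation per site falls short of 1 by an amount asymptotic to

$$\sqrt{\frac{\omega(1-E)}{2D}}\quad(d=1),\qquad \frac{\omega}{2\pi D}(1-E)\ln\frac1{1-E}\quad(d=2).$$

These singularities cannot appear in a model with a fixed number of sites.

**The cusp need not be the global maximum.** Formula (6) cannot hold for all couplings, even on the three-site ring.

*There is an $\epsilon_0<1$ with the following property. For every $\omega/D$ there is an $E_1$ such that, on the three-site ring with $\epsilon\ge\epsilon_0$ and $E\ge E_1$,*

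$$\liminf_{N\to\infty}\ \dot w_a/N>0. \tag{10}$$

The dissipation at strong alignment then exceeds the cusp height, which is 2, by a factor of order $N$. The cause is the aster, a pair of adjacent, oppositely polarized sites that pass particles back and forth and flip them on arrival. Asters were identified by Benvegnen et al. [10], and related pinned interfaces were found in two dimensions by Woo and Noh [11].

A flock can nucleate an aster by nearly emptying one of three sites, which has probability about $(2/3)^N$. To destroy the aster, one of its two sites must be emptied, which has the smaller probability $(1/2)^N$. Appendix D turns this comparison of barriers, in the spirit of Ref. [12], into a proof. There is no conflict with the expansion of Ref. [5], which takes $\omega/D\to0$ at fixed $E$.

**Discussion and future directions.** At high density, the cusp is present on every finite lattice and at every rate ratio, and its height counts the nonuniform modes. It is nevertheless only a local maximum in general. Strong alignment can make the steady state much more expensive than the transition.

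Our results do not cover the ordered phase of an infinite lattice at fixed density. There, fluctuations shift the transition and produce bands [4], and flocks can be metastable [13]. Correspondingly, our proof gives no lower bound on $E_*-1$ that is uniform in the lattice size. It also remains open to extend (9) to nonzero bias and to locate the coupling at which asters take over.

## Appendix A: Localization of the steady state

Let $\mathcal L$ be the generator, so that $\langle\mathcal Lf\rangle=0$ for every observable $f$. Define $\Gamma$ by

$$\mathcal L(f_1f_2^*)=f_1\mathcal Lf_2^*+f_2^*\mathcal Lf_1+\Gamma(f_1,f_2).$$

It is the sum over transitions of the rate times $\Delta f_1\Delta f_2^*$. Positive constants $c,C$ do not depend on $N$. The total transition rate is at most $CN$.

Put $F(\rho,m)=2\omega\rho\,g(m/\rho)$, $F_x=F(\rho_x,m_x)$, $\bar m=\bar\rho\bar u$ and $\hat f_k=V^{-1/2}\sum_xe^{-ik\cdot x}f_x$. The rates give the exact relations

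$$\mathcal L\hat\rho_k=-\lambda_k\hat\rho_k-ib_k\hat m_k,\qquad \mathcal L\hat m_k=-\lambda_k\hat m_k-ib_k\hat\rho_k+\hat F_k. \tag{A1}$$

The matrix of $\Gamma$ for the pair $(\hat\rho_k,\hat m_k)$ is

$$\bar\rho\begin{pmatrix}2\lambda_k&2\lambda_k\bar u\\2\lambda_k\bar u&2\lambda_k+4\omega\bar h\end{pmatrix}. \tag{A2}$$

*Nonuniform modes.* Let $Q=\sum_x[(\rho_x-\bar\rho)^2+(m_x-\bar m)^2]$. The bias cancels in $\mathcal LQ$, leaving

$$\mathcal LQ\le-2\lambda_{\min}Q+2\sum_x(m_x-\bar m)[F_x-F(\bar\rho,\bar m)]+CN .$$

The gradient of $F$ is $2\omega(g-ug',\,g')$, and its norm is at most $2\omega(2E+3)e^E$. If this is less than $\lambda_{\min}$, then every configuration satisfies

$$\mathcal LQ\le-cQ+CN. \tag{A3}$$

Now let $\omega/D$ be arbitrary. For $E\le1+\eta$ and $|u|\le\eta$, we have $g'\le C\eta$ and $|g-ug'|\le C\eta$. For a small fixed $\eta$, (A3) therefore holds whenever all $|u_x|\le\eta$. We next show that the remaining configurations are exponentially rare.

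Let $Q_0=Q+V\bar m^2$. Choose $\delta>0$ so that $Q_0\le2\delta N^2$ implies $|u_x|\le\eta$ for all $x$. We have

$$\mathcal LQ_0\le-2\lambda_{\min}Q+2\sum_xm_xF_x+CN .$$

The first two terms equal $N^2$ times a continuous function of $E$ and the fractions $n_x^\pm/N$. For $0\le E\le1$ this function is negative unless $Q_0=0$, because $ug(u)<0$ for $u\ne0$. By compactness there is an $\eta'\in(0,\eta)$ such that $\mathcal LQ_0\le-cN^2$ whenever $E\le1+\eta'$, $Q_0\ge\delta N^2$ and $N$ is large.

The jumps of $Q_0/N$ are bounded, so for small $a>0$,

$$\mathcal Le^{aQ_0/N}\le e^{aQ_0/N}\big(a\,\mathcal LQ_0/N+Ca^2N\big).$$

The right side is at most $-cNe^{aQ_0/N}$ when $Q_0\ge\delta N^2$, and at most $CNe^{a\delta N}$ otherwise. Averaging gives $\langle e^{aQ_0/N}\rangle\le Ce^{a\delta N}$. Hence $P(Q_0>2\delta N^2)\le Ce^{-a\delta N}$.

Define $E_*$ as the larger of $1+\eta'$ and the root of $2\omega(2E+3)e^E=\lambda_{\min}$. Since $|\Delta Q|\le C(\sqrt Q+1)$, (A3) implies $\mathcal LQ^\ell\le-cQ^\ell+C_\ell N^\ell$ for every integer $\ell\ge1$. On the exceptional set, $\mathcal LQ^\ell$ is at most polynomial in $N$. It follows that

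$$R=1+Q/N\ \text{ has all moments bounded uniformly in }N. \tag{A4}$$

This holds for each $E<E_*$, and uniformly for $E\le1+\eta'$.

*The uniform mode.* In every configuration, $|u_x-\bar u|\le C\sqrt{R/N}$, and $F_x$ differs from its linearization about $(\bar\rho,\bar m)$ by $O(R)$. If all $\rho_x\ge\bar\rho/2$, this follows from Taylor's theorem. Otherwise $R\ge cN$ and both bounds are trivial. The linear terms sum to zero over $x$, so

$$\mathcal L\bar u=2\omega g(\bar u)+O(R/N),\qquad \Gamma(\bar u,\bar u)=\frac{4\omega}{N}\big[h(\bar u)+O(\sqrt{R/N})\big]. \tag{A5}$$

Stationarity of an antiderivative of $g$, evaluated at $\bar u$, gives $\langle g(\bar u)^2\rangle=O(1/N)$. Thus $\bar u$ concentrates on $\{0,\pm u_*\}$.

To exclude $0$ when $E>1$, put $\xi=\sqrt N\bar u$ and $\phi=\frac12\ln(A+\xi^2)$. By (A5),

$$\frac{\mathcal L\phi}{2\omega}=\frac{g(\bar u)}{\bar u}\frac{\xi^2}{A+\xi^2}+h(\bar u)\frac{A-\xi^2}{(A+\xi^2)^2}+O(R/\sqrt N).$$

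Choose $\eta_0>0$ so that $g(u)/u\ge c_0>0$ and $\frac12\le h\le2$ for $|u|\le\eta_0$. In this range, the first two terms add up to at least $1/(9A)$ if $\xi^2\le A/2$, and to at least $c_0/3-2/A$ otherwise. Both bounds are positive for a large fixed $A$. Outside this range, the two terms add up to at least $-|g(\bar u)|/\eta_0-C/N$, whose mean tends to zero. So $\langle\mathcal L\phi\rangle=0$ forces $P(|\bar u|\le\eta_0)\to0$, and $|\bar u|\to u_*$ in probability.

## Appendix B: The mode sum and the critical window

We now justify and evaluate the linear-noise approximation [14]. For $k\neq0$ define

$$Z_k=\bar\rho^{-1/2}\Big(\hat\rho_k,\ \frac{\hat m_k-u_*\hat\rho_k}{\sqrt q}\Big)^{T},$$

and call its second component $\psi_k$. We use $g(u_*)=0$ and $h(u_*)=\sqrt q$, and drop the index $k$. Equation (A1) gives

$$\mathcal LZ=-\mathsf AZ+O\big(|\bar u-u_*|\sqrt R+R/\sqrt N\big),\qquad \mathsf A=\begin{pmatrix}\lambda+ibu_*&ib\sqrt q\\ ib\sqrt q&\lambda+\gamma-ibu_*\end{pmatrix}.$$

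By (A2), the matrix of $\Gamma$ for $Z$ is $\mathsf B+O(|\bar u-u_*|+\sqrt{R/N})$, where $\mathsf B=\mathrm{diag}(2\lambda,\,2\lambda+4\omega/\sqrt q)$.

Let $\chi(\bar u)$ be smooth, equal to 1 near $u_*$, and equal to 0 near $-u_*$ if $u_*>0$. By (A5), $\mathcal L\chi\to0$ in mean square. Also $\Gamma(\chi,ZZ^\dagger)=O(\sqrt{R/N})$. Stationarity of $\chi ZZ^\dagger$, together with (A4), shows that $\mathsf C=\langle\chi ZZ^\dagger\rangle$ satisfies

$$\mathsf{AC}+\mathsf{CA}^\dagger=\langle\chi\rangle\mathsf B+o(1). \tag{B1}$$

Since $\mathsf A+\mathsf A^\dagger$ is positive definite, this linear equation is invertible. Write $\mathsf C=\langle\chi\rangle(I+X)+o(1)$. Then $\mathsf AX+X\mathsf A^\dagger=\mathrm{diag}(0,4\omega E\sqrt q)$, or in components,

$$\lambda X_{11}=-b\sqrt q\,\mathrm{Im}X_{12},\qquad (\lambda+\gamma)X_{22}-b\sqrt q\,\mathrm{Im}X_{12}=2\omega E\sqrt q,$$

$$(2\lambda+\gamma+2ibu_*)X_{12}=-ib\sqrt q\,(X_{22}-X_{11}).$$

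The first and third equations give $\lambda X_{11}=\kappa(X_{22}-X_{11})$. The second then gives

$$X_{22}=\frac{2\omega E\sqrt q}{\gamma+\Lambda}. \tag{B2}$$

The branch at $-u_*$ contributes in the same way, by the symmetry $(s,x_1)\to(-s,-x_1)$.

The first sum in (3) tends to $(V-1)\sqrt q$, because (A4) makes empty sites improbable. For the second sum, let $\Theta=\sum_x\rho_x(u_x-\bar u)^2$, which is $O(R)$. On the branch at $u_*$, Parseval's identity gives $\Theta=q\sum_{k\ne0}|\psi_k|^2+o(1)$ in probability. The difference quotients of $g$ tend to $g'(u_*)=-\gamma/2\omega$, and (A4) lets us take averages. Thus

$$\dot w_a\to\sum_{k\ne0}\Big[\sqrt q-\frac{\gamma q}{2\omega}\Big(1+\frac{2\omega E\sqrt q}{\gamma+\Lambda_k}\Big)\Big].$$

Since $\gamma q/2\omega=\sqrt q\,(1-Eq)$, this is (6).

*Critical window.* Let $E=1+t/\sqrt N$ and $y=N^{1/4}\bar u$. Equations (2) and (A5) give $N\langle\bar ug(\bar u)\rangle=O(1)$. For $E$ near 1 we have $ug(u)\le C|E-1|u^2-u^4/3$. Hence $\langle y^4\rangle\le C(1+\langle y^2\rangle)$, so $\langle y^4\rangle$ is bounded.

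For smooth, compactly supported $\chi(y)$, (A5) gives

$$\sqrt N\,\mathcal L\chi=2\omega\big[(ty-y^3/3)\chi'+\chi''\big]+o(1)$$

in mean square. Every limit law of $y$ thus solves a one-dimensional stationary Fokker–Planck equation. The only probability solution has density proportional to $e^{ty^2/2-y^4/12}$. Therefore $\langle y^2\rangle\to\sigma(t)$.

Equation (B1) also holds for this $\chi$, with $\mathsf A$ and $\mathsf B$ evaluated at $E=1$, because $\mathcal L\chi\to0$ and $\Gamma(\chi,ZZ^\dagger)=O(N^{-1/4}\sqrt R)$. By (B2),

$$\langle\chi\Theta\rangle=\langle\chi\rangle(V-1+S)+o(1).$$

For $u$ between $u_x$ and $\bar u$, Taylor expansion gives, in probability,

$$\sqrt N\,[h(u)-1]=-y^2/2+o(1),\qquad \sqrt N\,g'(u)=t-y^2+o(1).$$

Both left sides are $O(y^2+R)$. They remain uniformly integrable after multiplication by $\Theta$, by (A4) and the bound on $\langle y^4\rangle$. Substituting in (3), and approximating $t-y^2$ by compactly supported functions, proves (8).

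## Appendix C: An estimate uniform in the volume

Let $\epsilon=0$ and $E<1$, so that $\gamma=2\omega(1-E)$ and $m_xF_x\le-\gamma m_x^2$. In this appendix, constants depend only on $E$, $\omega$, $D$ and $d$. The positions are independent random walks, so $\rho_x$ is binomial. In particular, its variance is at most $\bar\rho$, and $P(\rho_x<\bar\rho/2)\le e^{-\bar\rho/8}$.

Expand $\mathcal L\sum_xm_x^6$ in the jumps. The first-order hopping term is nonpositive by summation by parts. The first-order flipping term is at most $-6\gamma\sum_xm_x^6$. The remainder at $x$ is at most $C(m_x^4+1)$ times the number of particles on $x$ and its neighbors. Translation invariance and Hölder's inequality give

$$\langle m_x^6\rangle\le C\bar\rho\,\big(\langle m_x^6\rangle^{2/3}+1\big),\qquad\text{so}\qquad\langle m_x^6\rangle\le C\bar\rho^3 .$$

The nonlinear drift $f_x=F_x+\gamma m_x$ obeys $|f_x|\le C\rho_x|u_x|^3$. Splitting on the event $\rho_x<\bar\rho/2$, we get $\langle f_x^2\rangle\le C/\bar\rho$ and $\langle\bar h\rangle=1+O(1/\bar\rho)$. By (A1) and (A2), for every $k$ including zero,

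$$(\lambda_k+\gamma)\langle|\hat m_k|^2\rangle=\bar\rho\,(\lambda_k+2\omega\langle\bar h\rangle)+\mathrm{Re}\langle\hat f_k\hat m_k^*\rangle .$$

Divide by $\lambda_k+\gamma\ge\gamma$ and average over $k$. The Cauchy–Schwarz inequality bounds the last contribution by $\gamma^{-1}(\langle f_x^2\rangle\langle m_x^2\rangle)^{1/2}=O(1)$, so

$$\langle m_x^2\rangle=\frac{\bar\rho}{V}\sum_k\frac{\lambda_k+2\omega}{\lambda_k+\gamma}+O(1).$$

Expanding (1) in $u_x$ gives $\dot w_a/V=1-(1-E)\langle\rho_xu_x^2\rangle+O(1/\bar\rho)$. The same moment bounds give $\langle\rho_xu_x^2\rangle=\langle m_x^2\rangle/\bar\rho+O(\bar\rho^{-1/2})$. The last three formulas imply (9).

## Appendix D: Extensive dissipation on three sites

Let $G_\pm$ be the set of configurations with $\rho_x\ge N/4$ and $\pm u_x\ge-1/E$ on all three sites. We first show that $P(G_\pm)\to0$ implies (10), and then prove that it holds.

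*Inhomogeneity is costly.* Split the generator into hopping and flipping parts, $\mathcal L=\mathcal L_h+\mathcal L_f$. Let $H=-E\sum_xm_xu_x/2$ and $\Phi=\sum_{x,s}\ln n_x^s!$. A flip dissipates $-\Delta H$. Since $\langle\mathcal L\Phi\rangle=0$,

$$\dot W_a=-\langle\mathcal L_h\Phi\rangle-\langle\mathcal L_f(\Phi+H)\rangle .$$

For a hop from $x$ to $x'$, we have $-\Delta\Phi=\ln[n_x^s/(n_{x'}^s+1)]$. For a flip, $-\Delta(\Phi+H)$ is the logarithm of the ratio of its rate, $k_x^s=\omega n_x^se^{-Esu_x}$, to the reverse rate, which is $k_x^{-s}+O(1)$. Apply

$$a\ln(a/b)\ge a-b+(\sqrt a-\sqrt b)^2$$

to each transition. The linear terms add up to $O(1)$, so

$$\dot W_a\ge\Big\langle D\sum_{x,s}\big(\sqrt{n_x^s}-\sqrt{n_{x+1}^s}\big)^2+\sum_x\big(\sqrt{k_x^+}-\sqrt{k_x^-}\big)^2\Big\rangle-C\sqrt N .$$

The averaged quantity is $N$ times a continuous function of the fractions $n_x^s/N$. This function vanishes only at the homogeneous states with $u\in\{0,\pm u_*\}$, and $G_+\cup G_-$ is a neighborhood of these states. It is thus enough, by symmetry, to prove $P(G_+)\to0$.

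*Nucleation.* From any configuration in $G_+$, we prescribe three stages.

1. Only minus spins flip, and nothing hops, until all spins are plus. The forbidden transitions have total rate at most $\Omega N$, where $\Omega=2D+e\omega$. A site with $j$ minus spins loses one at rate $j\omega e^{E(1-2j/\rho_x)}$. The stage therefore has probability at least
$$\prod_x\prod_{j=1}^{n_x^-}\Big[1+\frac{\Omega N}{j\omega}e^{-E(1-2j/\rho_x)}\Big]^{-1}\ge e^{-N[I_E+o(1)]},$$
where
$$I_E=\int_0^{(1+1/E)/2}\ln\Big[1+\frac{4\Omega}{\omega v}e^{-E(1-2v)}\Big]dv .$$
By dominated convergence, $I_E\to0$ as $E\to\infty$.

2. No flip occurs for a time $T_0$. This has probability $\exp(-\omega e^{-E}NT_0)$, independently of the motion. Choose $T_0$, depending only on $D$, so that each walker ends on each site with probability at least $e^{-0.01}/3$. We require exactly $j_0=\lceil N/E^2\rceil$ particles on site 2, and at least half of the rest on site 1. This has probability at least $\frac12e^{-0.01N}(2/3)^N2^{-j_0}$.

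3. The next $j_0$ transitions flip the spins on site 2 to minus. This has probability at least
$$\prod_{j=1}^{j_0}\frac{j\omega e^{-E}}{N(2D+\omega e^E)}=e^{-N\,O(1/E)} .$$

Stages 1 and 3 each use at most $N$ transitions, and the total rate is always at least $2DN$. Requiring each to finish within time $1/D$ costs at most a factor of 2, by Markov's inequality. Since $\ln(3/2)<0.41$, the whole sequence occurs in bounded time with probability at least $e^{-0.45N}$, once $E$ and then $N$ are large.

*Growth.* Let $p=(1+\epsilon)/2$, $Y=n_1^-+n_2^+$ and $\mu=(1+2D/\omega)e^{-E/2}$. The variables $Y$ and $\rho_i$ change by at most one per transition. While $u_1\ge\frac12$ and $u_2\le-\frac12$, their rates obey the following bounds.

| Variable | Rate of increase | Rate of decrease |
|---|---|---|
| $Y$ | $\le(2D+\omega)N$ | $\ge\omega e^{E/2}Y$ |
| $\rho_3$ | $\le2D[(1-p)N+Y]$ | $=2D\rho_3$ |
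| $\rho_i$, $i=1,2$ | $\ge2Dp\,(N-\rho_3-Y-\rho_i)$ | $=2D\rho_i$ |

We fix the constants in three steps. Below, $K=\lfloor(1-\alpha-\beta)N\rfloor$.

- Choose $\beta\le1/20$ so small that, whenever $\alpha\le\beta$ and $1-p\le\beta$, a Binomial$(K,\frac p{1+p})$ variable is below $4\alpha N$ with probability at most $e^{-0.6N}$ for large $N$. This is possible because the exponent tends to $\ln2$ as $\beta\to0$.
- Choose $\alpha>0$ and $\epsilon_0$ so that $1-p+\alpha<\beta$, and a Poisson variable of mean $(1-p+\alpha)N$ exceeds $\beta N$ with probability at most $e^{-N}$.
- Take $E$ so large that $2\mu<\alpha$ and $\mu E^2<1/4$, and a Poisson variable of mean $2\mu N$ exceeds $\alpha N$ with probability at most $e^{-N}$.

The transition rates are $N$ times Lipschitz functions of the fractions $n_x^s/N$. Kurtz's theorem [15] then says that, on bounded time intervals, the fractions follow the deterministic rate equations up to $o(1)$, with probability tending to one.

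Start these equations at the end of stage 3. The table shows that they preserve $Y/N\le\mu$, $\rho_3/N\le\frac12$ and $\rho_{1,2}/N\ge E^{-2}$. The conditions on $u_1$ and $u_2$ therefore persist, since $\mu E^2<1/4$. The table also gives, at long times,

$$\limsup\frac{\rho_3}{N}\le1-p+\mu,\qquad \liminf\frac{\rho_{1,2}}{N}\ge\frac{p\,(p-2\mu)}{1+p}.$$

So after a fixed time, with probability tending to one, the process satisfies

$$\frac YN<2\mu,\qquad\frac{\rho_3}N<1-p+\alpha,\qquad\frac{\rho_{1,2}}N>\frac{p\,(1-\alpha-\beta)}{1+p}, \tag{D1}$$

each with a fixed positive margin.

*Trapping.* Define

$$\mathcal T=\{Y\le\alpha N,\ \ \rho_3\le\beta N,\ \ \rho_1,\rho_2\ge4\alpha N\}.$$

This set is disjoint from $G_+$, and the table is valid throughout it. Until the process leaves $\mathcal T$, the usual monotone coupling gives two kinds of comparison.

- $Y$ and $\rho_3$ lie below immigration–death chains whose stationary laws are Poisson with means $2\mu N$ and $(1-p+\alpha)N$.
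- Each of $\rho_1$ and $\rho_2$ lies above an Ehrenfest chain with upward rate $2Dp(K-n)$ and downward rate $2Dn$. Its stationary law is Binomial$(K,\frac p{1+p})$.

Start the four comparison chains in their stationary laws. By (D1), they are correctly ordered with probability tending to one. Each crosses its threshold at a mean rate of at most $CNe^{-0.6N}$. The process therefore stays in $\mathcal T$ for a time $T'=e^{0.55N}$ with probability tending to one.

In summary, there is a fixed $T$ such that, from any state in $G_+$, the process avoids $G_+$ throughout $[T,T']$ with probability at least $\frac12e^{-0.45N}$. In the steady state, consider the events "in $G_+$ at time $jT$, and outside $G_+$ throughout $[jT+T,\,jT+T']$" for $0\le j<\lfloor T'/T\rfloor$. These events are disjoint, so

$$\lfloor T'/T\rfloor\;P(G_+)\,\tfrac12e^{-0.45N}\le1 .$$

Hence $P(G_+)\le Ce^{-0.1N}$, which proves (10).
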